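# Extremizers of forward–reverse Brascamp–Lieb inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky, Kalantzopoulos and Xi characterized equality in the geometric case of Barthe's reverse Brascamp–Lieb inequality. We characterize equality in all Euclidean forward–reverse Brascamp–Lieb inequalities. We allow any number of functions on each side, arbitrary linear data, and a quadratic kernel of any signature, and we assume only that the functions are integrable. After normalization, every extremizer is the family of marginals of a single random vector, which is the sum of a Gaussian vector and of independent vectors lying in explicitly described subspaces. As a consequence, we determine all minimizers in the inverse Brascamp–Lieb inequalities of Barthe and Wolff.

## 1. Introduction

### 1.1 The inequalities

A *datum* consists of:

- a finite nonempty index set $R=I\sqcup J$ and numbers $c_r>0$ for $r\in R$;
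- Euclidean spaces $Y_r$ of dimension $n_r\ge1$;
- a subspace $X\subset Y=\bigoplus_rY_r$ on which every coordinate map $x\mapsto x_r$ is onto $Y_r$;
- a real quadratic form $Q$ on $X$, of any signature.

Put $p_r=c_r$ for $r\in I$ and $p_r=-c_r$ for $r\in J$. Write $\ker Q=\{a\in X:Q(a,x)=0\text{ for all }x\in X\}$.

A tuple of nonnegative functions $f_r\in L^1(Y_r)$ is *admissible* if

$$\prod_{i\in I}f_i(x_i)^{c_i}\le e^{-Q(x)/2}\prod_{j\in J}f_j(x_j)^{c_j}\quad\text{for a.e. }x\in X.\tag{1}$$

Let $C$ be the least constant such that all admissible tuples satisfy

$$\prod_{i\in I}\Big(\int f_i\Big)^{c_i}\le C\prod_{j\in J}\Big(\int f_j\Big)^{c_j}.\tag{2}$$

We always assume $0<C<\infty$. An *extremizer* is an admissible tuple with positive integrals and equality in (2). Dividing each function by its integral, extremizers correspond to tuples of probability densities satisfying

$$C\prod_{i\in I}f_i(x_i)^{c_i}\le e^{-Q(x)/2}\prod_{j\in J}f_j(x_j)^{c_j}\quad\text{for a.e. }x\in X.\tag{3}$$

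We call such tuples of densities *extremal*.

If $Q=0$ and $X$ is the graph of a linear map $\bigoplus_IY_i\to\bigoplus_JY_j$, then (2) is the forward–reverse Brascamp–Lieb inequality of Liu, Courtade, Cuff and Verdú [LCCV, CL]. Within that family, $|I|=1$ gives the Brascamp–Lieb inequality and $|J|=1$ gives Barthe's inequality [B]. Allowing $Q\neq0$ adds the Brascamp–Lieb inequalities with Gaussian kernels [L] and the inverse inequalities of Barthe and Wolff [BW].

### 1.2 Previous results

- **The Brascamp–Lieb inequality.** Bennett, Carbery, Christ and Tao [BCCT] showed that if extremizers exist, then Gaussian ones do. Valdimarsson [V] found all extremizers. Ammari [A] extended these results to regularized Brascamp–Lieb data, which allow a positive semidefinite kernel.
- **Barthe's inequality.** Böröczky, Kalantzopoulos and Xi [BKX] found all extremizers for geometric data. They asked whether, for general data, the existence of an extremizer implies that of a Gaussian one. Ammari [A] proved that it does. Li and Huang [LH] extended the geometric classifications of [V] and [BKX] to isotropic measures on Grassmannians.
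- **Forward–reverse inequalities.** Courtade and Liu [CL] characterized finiteness of $C$ and the existence of *Gaussian* extremizers. For the entropic form, with finite entropies and second moments, Aras and Courtade [AC] showed that extremizability implies Gaussian extremizability. Aras, Courtade and Zhang [ACZ] classified equality in the related Anantharam–Jog–Nair entropy inequality.

To my knowledge, the extremizers were not known for general forward–reverse data, even geometric ones, nor for general inverse Brascamp–Lieb data. The results below settle both cases. They contain the main theorem of [BKX] and its extension to general Barthe data, which belong to the case $|J|=1$, $Q=0$. We do not treat the regularized or continuous variants in [A, LH].

### 1.3 Results

**Theorem 1.** *If a datum has an extremizer, then it has an extremizer consisting of centered Gaussians.*

Changing the inner products on the $Y_r$ rescales the Lebesgue measures and $C$, but does not change the extremizers. So whenever extremizers exist, we may assume that the datum is in *standard position*: the tuple $\gamma=(\gamma_r)$ of standard Gaussian densities is extremal.

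In standard position, we show in Section 4 that

$$M(x)=\sum_rp_r|x_r|^2-Q(x)$$

is nonnegative on $X$. We also show that the compact convex set

$$\mathcal S=\{\Sigma\ge0\text{ on }Y:\ \operatorname{ran}\Sigma\subset\ker M,\ \Sigma_{rr}=\mathrm{Id}_{Y_r}\text{ for all }r\}$$

is nonempty. Here $\Sigma_{rr}$ denotes a diagonal block.

Let $H\subset\ker M$ be the sum of the ranges of the elements of $\mathcal S$. By averaging, some element has range $H$. Since $\log\det$ is strictly concave, a unique $\Sigma\in\mathcal S$ maximizes $\det(\Sigma|_H)$. We always give $H$ the inner product

$$\langle z,w\rangle_H=\langle(\Sigma|_H)^{-1}z,w\rangle.$$

The coordinate maps $U_r:H\to Y_r$ then satisfy $U_rU_r^*=\Sigma_{rr}=\mathrm{Id}$. Hence each $P_r=U_r^*U_r$ is an orthogonal projection of $H$, and $\bigcap_r\ker P_r=\{0\}$.

For $\alpha\in\{0,1\}^R$, put

$$F_\alpha=\{z\in H\cap\ker Q:\ P_rz=\alpha_rz\text{ for all }r\}.$$

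The nonzero $F_\alpha$ are the *independent subspaces*, and from now on $\alpha$ ranges over these. They are mutually orthogonal. Let $F_{\rm dep}$ be the orthogonal complement of their sum in $H$. All these spaces are invariant under every $P_r$.

A *model vector* is a random vector

$$W=a+Z^{\rm dep}+\sum_\alpha Z^\alpha\in X$$

with independent summands, where:

- $a\in\ker Q$ is constant;
- $Z^\alpha$ takes values in $F_\alpha$ and has an arbitrary density $\rho_\alpha$ there;
- $Z^{\rm dep}$ is a centered Gaussian vector in $F_{\rm dep}$ whose covariance $L$ is positive definite, commutes with every $P_r$, and satisfies $(L-\mathrm{Id})F_{\rm dep}\subset\ker Q$.

A *model tuple* is the tuple of densities of the coordinates $W_r$.

**Theorem 2 (main theorem).** *Let the datum be in standard position.*

1. *Every extremal tuple is a model tuple.*
2. *Every model tuple gives equality in (3) almost everywhere on $a+H$.*

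*Consequently, an admissible tuple with positive integrals gives equality in (2) if and only if its normalization is a model tuple and (1) is an equality almost everywhere on $a+H$. If there is no independent subspace, all extremizers are Gaussian.*

Theorem 2 decides which admissible tuples give equality. Whether a given model tuple satisfies the pointwise inequality (3) away from $a+H$ depends on the datum. For Barthe's inequality this condition is log-concavity of the shared factors, but the example in Section 6 shows that it can be different for other data. We do not claim a closed form for it in general. The next result shows that the model form cannot be narrowed.

**Theorem 3.** *Let the datum be in standard position.*

1. *If $H=X$, the extremal tuples are exactly the model tuples. This applies whenever some coordinate map $X\to Y_r$ is injective.*
2. *If $H=\ker M$, there is $\varepsilon>0$ such that a model tuple is extremal whenever $\|L-\mathrm{Id}\|\le\varepsilon$ and each $\rho_\alpha$ is positive and $C^2$ with $\|\nabla^2\log\rho_\alpha+\mathrm{Id}\|_\infty\le\varepsilon$. In this case, all extremizers are Gaussian if and only if there is no independent subspace.*

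For the inverse inequalities, let $B_r:\mathbb R^n\to Y_r$ be surjective linear maps, $1\le r\le m$. Let $b_r\ne0$ be real numbers and $q$ a quadratic form on $\mathbb R^n$. For $f_r\ge0$ with $0<\int f_r<\infty$, put

$$\mathcal J(f)=\frac{\int_{\mathbb R^n}e^{-q(x)/2}\prod_rf_r(B_rx)^{b_r}\,dx}{\prod_r(\int f_r)^{b_r}},\qquad\text{with }0\cdot\infty=0.$$

**Corollary 4.** *Suppose that $\inf\mathcal J\in(0,\infty)$ is attained. After linear changes of variables, the $B_r$ are orthogonal projections $P_r$ onto subspaces $E_r\subset\mathbb R^n$, one has $q=\mathrm{Id}-\sum_rb_rP_r$, and the following holds.*

*A tuple is a minimizer if and only if each $f_r$ is a positive multiple of the density of $P_rW$, for one model vector $W$. Here $H=\mathbb R^n$ and $\ker Q=\ker q$, and the independent subspaces are the nonzero spaces $\ker q\cap\bigcap_rE_r'$ with $E_r'\in\{E_r,E_r^\perp\}$.*

**Method.** We use no transport maps. The first step is an Euler–Lagrange principle: an extremal tuple has a coupling supported where (3) is an equality. It is related to the entropic duality of [LCCV], but needs no finite entropies. We combine it with the rotation and central limit arguments that go back to Lieb [L], Ball (see [B]) and [BCCT]. The main new step shows that suitable exponential tilts of an extremal tuple are extremal. This constrains the Hessians of the logarithmic Laplace transforms at every point. The algebraic argument that then splits those transforms also appears in the Hessian rigidity lemma of [LH].

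## 2. Contact couplings

We use two elementary facts throughout. First, by homogeneity, if (1) holds with an extra factor $\lambda>0$ on the left, then so does (2). Second, the coordinate maps pull null sets back to null sets. Passing to an a.e. convergent subsequence therefore shows that **$L^1$-limits of extremal tuples are extremal**.

The letter $A$ denotes constants that may change from line to line.

**Lemma 5.** *If $f$ is admissible, then (1) holds at every $x\in X$ such that each $x_r$ is a Lebesgue point of $f_r$.*

*Proof.* Let $w$ be uniform in the unit ball of $X$. Each $w_r$ has a bounded, compactly supported density. So $f_r(x_r+\delta w_r)\to f_r(x_r)$ in probability as $\delta\to0$. Since (1) holds almost surely at $x+\delta w$, it holds at $x$. ∎

*Remark.* In [LCCV, CL], (1) is required everywhere. This gives the same constant. Indeed, given an admissible tuple, restrict each $f_i$, $i\in I$, to a large compact set of Lebesgue points on which it is bounded. Add $\varepsilon\gamma_j$ to each $f_j$, $j\in J$, and redefine the sum to be a large constant at the non-Lebesgue points of $f_j$. For the data of [LCCV, CL], the new tuple satisfies (1) everywhere by Lemma 5, and its integrals are close to the original ones. Thus our theorems apply to that formulation too.

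Let $f$ be extremal, with fixed Borel representatives. At points where $0<f_r(x_r)<\infty$ for all $r$, define

$$\Phi_f(x)=-\tfrac12Q(x)-\sum_rp_r\log f_r(x_r)-\log C.$$

At these points, (3) says that $\Phi_f\ge0$. A *contact point* is a zero of $\Phi_f$.

**Lemma 6.** *Every extremal tuple $f$ has a contact coupling: a probability measure $\pi$ on $X$, concentrated on the contact points, whose $r$-th marginal is $\mu_r=f_r\,dy$ for every $r\in R$.*

*Proof.* Fix $\delta\in(0,1)$. By Lusin's theorem, choose compact sets $D_r$ of Lebesgue points such that $f_r|_{D_r}$ is positive and continuous and $\sum_r\mu_r(D_r^c)<\delta$. Put $\Omega_\delta=X\cap\prod_rD_r$. On this compact set, $\Phi_f$ is continuous, and it is nonnegative by Lemma 5. Let $\Gamma_\delta$ be its zero set in $\Omega_\delta$.

We claim that if $0\le\psi_r\in C(D_r)$ and $\sum_r\psi_r(x_r)>1$ on $\Gamma_\delta$, then

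$$\sum_r\int_{D_r}\psi_r\,d\mu_r\ge1-\delta.\tag{4}$$

Extend $\psi_r$ by the value $1$ outside $D_r$, and put $S(x)=\sum_r\psi_r(x_r)$. Outside $\Omega_\delta$ we have $S\ge1$. On the compact set $\{x\in\Omega_\delta:S(x)\le1\}$, the function $\Phi_f$ has a positive lower bound. Hence, for all small $t>0$, we have $\Phi_f+t(S-1)\ge0$ wherever $\Phi_f$ is defined and nonnegative.

It follows that the tuple $(f_re^{-t\psi_r/p_r})_r$ satisfies (1) with the extra factor $Ce^t$ on the left. By (2),

$$t+\sum_rp_r\log\int e^{-t\psi_r/p_r}\,d\mu_r\le0.$$

Divide by $t$ and let $t\downarrow0$. This gives $\sum_r\int\psi_r\,d\mu_r\ge1$, and (4) follows. Taking all $\psi_r=0$ shows in particular that $\Gamma_\delta\ne\emptyset$.

For $\varphi\in C(\Gamma_\delta)$, define

$$\mathfrak p(\varphi)=\inf\Big\{\sum_r\int_{D_r}\psi_r\,d\mu_r:\ 0\le\psi_r\in C(D_r),\ \sum_r\psi_r(x_r)\ge\varphi(x)\text{ on }\Gamma_\delta\Big\}.$$

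This functional is sublinear and vanishes on nonpositive functions. By (4), $\mathfrak p(1)\ge1-\delta$. The Hahn–Banach theorem gives a linear functional $\ell\le\mathfrak p$ with $\ell(1)=\mathfrak p(1)$. It is positive, so it is a measure $\pi_\delta$ on $\Gamma_\delta$. Its mass is at least $1-\delta$, and its marginals are at most $\mu_r$.

The measures $\pi_\delta$ are tight. Let $\pi$ be a weak limit along a sequence $\delta\to0$. It is a probability measure with marginals at most $\mu_r$, hence equal to $\mu_r$. For fixed $\eta\in(0,1)$,

$$\pi_\delta(\Gamma_\eta)=\pi_\delta(\Omega_\eta)\ge1-\delta-\eta.$$

Since $\Gamma_\eta$ is closed, $\pi(\Gamma_\eta)\ge1-\eta$. Let $\eta\to0$. ∎

In particular, there is always a contact point whose coordinates avoid any prescribed null sets.

## 3. Proof of Theorem 1

**Lemma 7.** *Let $f,g$ be extremal, and let $s,t\ne0$ satisfy $s^2+t^2=1$. Put*

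$$G_r(x,y)=f_r(sx+ty)\,g_r(tx-sy),\qquad h_r(x)=\int_{Y_r}G_r(x,y)\,dy.$$

*Then $h$ is extremal. At each contact point $x$ of $h$, the tuple of conditional densities $G_r(x_r,\cdot)/h_r(x_r)$ is extremal.*

*Proof.* Fix $x\in X$. Multiply (3) for $f$ at $sx+ty$ by (3) for $g$ at $tx-sy$. Since $Q(sx+ty)+Q(tx-sy)=Q(x)+Q(y)$, for a.e. $y\in X$ we obtain

$$C^2e^{Q(x)/2}\prod_IG_i(x_i,y_i)^{c_i}\le e^{-Q(y)/2}\prod_JG_j(x_j,y_j)^{c_j}.\tag{5}$$

If all $h_r(x_r)$ are finite, applying (2) in the variable $y$ gives (3) for $h$ at $x$. At a contact point, $Ce^{Q(x)/2}\prod_rh_r(x_r)^{p_r}=1$. Then (5) is exactly (3) for the conditional densities. ∎

Here $h_r$ is the density of $s\xi+t\eta$, for independent $\xi\sim f_r$ and $\eta\sim g_r$. By induction, extremality is preserved under independent linear combinations $\sum_ls_l\xi^{(l)}$ with $\sum_ls_l^2=1$, using the same coefficients for every $r$.

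**Lemma 8.** *If an extremal tuple exists, then one exists with finite second moments.*

*Proof.* Suppose that $f$ is extremal and has finite moments of order $k\ge0$. We construct an extremal tuple with finite moments of order $k+1$. Applying this twice, starting from $k=0$, proves the lemma.

Use Lemma 7 with $g=f$ and $(s,t)=(\cos\theta,\sin\theta)$, where $\theta\in\Theta=[\pi/6,\pi/3]$. For $\rho>0$, an orthogonal change of variables gives

$$\int_\Theta\int_{|x|\le\rho}\int|y|^{k+1}G_r^\theta(x,y)\,dy\,dx\,d\theta=\iint f_r(u)f_r(v)\,\kappa(u,v)\,du\,dv,\tag{6}$$

where

$$\kappa(u,v)=\int_\Theta\mathbf 1_{\{|su+tv|\le\rho\}}\,|tu-sv|^{k+1}\,d\theta.$$

Put $w^2=|u|^2+|v|^2$. The expression $|su+tv|^2$ is a nonnegative quadratic form in $(s,t)$ with trace $w^2$. So it is at least $\frac12w^2\cos^2(\theta-\theta_0)$ for some $\theta_0$. The angles contributing to $\kappa$ therefore have measure at most $A\rho/w$.

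For these angles, $y=tu-sv$ satisfies $|y|\le w$. Also, $ty=u-s(su+tv)$ gives $|y|\le2(|u|+\rho)$. Hence $\kappa(u,v)\le A\rho\,2^k(|u|+\rho)^k$, and (6) is finite.

So we can fix $\theta$ such that $\int|y|^{k+1}G^\theta_r(x,y)\,dy<\infty$ for every $r$ and a.e. $x\in Y_r$. By Lemma 6, $h$ has a contact point avoiding the exceptional null sets. The conditional densities at that point form the required tuple. ∎

We use Prokhorov's central limit theorem (see [BG, §2]). It states that normalized sums of i.i.d. centered random vectors in $\mathbb R^d$, with a density and finite covariance $K$, converge to $N(0,K)$ in total variation.

**Lemma 9.** *Let $f$ be extremal, with means $a_r$ and finite covariances $K_r$. Then the Gaussian tuple $(N(0,K_r))_r$ is extremal, and $a=(a_r)$ belongs to $\ker Q$. If $f$ is Gaussian, then $a$ is a contact point of $f$.*

*Proof.* Let $\xi_r^{(1)},\xi_r^{(2)},\dots$ be i.i.d. with density $f_r$. By Lemma 7, the densities of

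$$(2n)^{-1/2}\sum_{l=1}^n\big(\xi_r^{(2l)}-\xi_r^{(2l-1)}\big)$$

form an extremal tuple. Prokhorov's theorem gives the first assertion.

Next let $\zeta_r\sim N(0,K_r)$ be independent of the $\xi_r^{(l)}$. The densities of

$$\sqrt{1-1/n}\;\zeta_r+\frac1n\sum_{l=1}^n\xi_r^{(l)}$$

also form an extremal tuple. By the law of large numbers they converge pointwise, hence in $L^1$, to the Gaussian tuple $g=(N(a_r,K_r))_r$. Thus $g$ is extremal.

The function

$$\Phi_g(x)=-\tfrac12Q(x)+\tfrac12\sum_rp_r\langle K_r^{-1}(x_r-a_r),x_r-a_r\rangle+\text{const}$$

is a nonnegative polynomial of degree at most two on $X$. Its zero set carries a contact coupling, whose barycenter is $a$. This zero set is an affine subspace, so $a\in X$ and $\Phi_g(a)=0$. The differential of $\Phi_g$ therefore vanishes at $a$, which says that $a\in\ker Q$. ∎

Lemmas 8 and 9 prove Theorem 1.

## 4. Exponential tilts and Gaussian extremal tuples

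From now on the datum is in standard position. By Lemma 9, $\Phi_\gamma(0)=0$. Hence $\Phi_\gamma=M/2$ and $M\ge0$. The covariance of a contact coupling of $\gamma$ belongs to $\mathcal S$. This justifies the definitions in Section 1.3.

We shall apply Lemma 7 with $g=\gamma$ and $s,t>0$. The conditional densities at a contact point $x$ of $h$ are then proportional to

$$y\longmapsto f_r(sx_r+ty)\exp\big(st\langle x_r,y\rangle-\tfrac12s^2|y|^2\big).\tag{7}$$

Call a density $f$ *regular* if it is positive and $C^1$, its Laplace transform is finite everywhere, and $|\nabla\log f(y)|\le A(1+|y|)$. Gaussian densities are regular.

If $\xi$ has an everywhere finite Laplace transform and $\zeta$ is an independent standard Gaussian, then the density $h$ of $s\xi+t\zeta$ is regular. Indeed,

$$|\nabla\log h(y)|\le\frac{\mathbb E\big[|y-s\xi|\,e^{-|y-s\xi|^2/2t^2}\big]}{t^2\,\mathbb E\,e^{-|y-s\xi|^2/2t^2}}\le t^{-2}\,\mathbb E|y-s\xi|.$$

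The last step holds because an increasing and a decreasing function of the same random variable have nonpositive covariance.

**Lemma 10.** *Every extremal tuple is an $L^1$-limit of regular extremal tuples.*

*Proof.* Let $f$ be extremal. The tuples $h$ obtained from $f$ and $\gamma$ are tight as $s$ ranges over $(0,1)$. By Lemma 6, they have contact points $x=x(s)$ in a fixed bounded set.

The exponential factor in (7) is at most $e^{|x_r|^2/2}$, and it tends to $1$ locally uniformly as $s\to0$. Also, $f_r(sx_r+t\,\cdot)\to f_r$ in $L^1$. So the extremal tuples given by (7) converge to $f$ in $L^1$.

Each of these tuples has everywhere finite Laplace transforms. Combining it with $\gamma$ by Lemma 7, with the Gaussian coefficient tending to zero, approximates it by regular extremal tuples. ∎

**Lemma 11.** *Let $f$ be regular and extremal, and let $z\in H$. Then the probability densities*

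$$f_r^z(y)\ \propto\ f_r(y+z_r)\,e^{\langle z_r,y\rangle}$$

*form an extremal tuple.*

*Proof.* Let $\pi$ be a contact coupling of $f$. The function $\Phi_f$ is $C^1$ and nonnegative, so its differential vanishes $\pi$-almost everywhere. Integrate the identity

$$0=d\Phi_f(x)[x]=-Q(x)-\sum_rp_r\langle x_r,\nabla\log f_r(x_r)\rangle$$

against $\pi$. Integration by parts gives $\int\langle y,\nabla f_r(y)\rangle\,dy=-n_r$, so

$$\int Q\,d\pi=\sum_rp_rn_r.\tag{8}$$

This holds for every contact coupling of every regular extremal tuple.

Let $\xi\sim\pi$ and $\zeta\sim N(0,\Sigma)$ be independent. Since $M(\zeta)=0$, we also have $\mathbb EQ(\zeta)=\sum_rp_rn_r$. Hence

$$\mathbb EQ(s\xi+t\zeta)=\sum_rp_rn_r.$$

The marginals of $s\xi+t\zeta$ form the regular extremal tuple $h$ of Lemma 7. Each $\log h_r$ grows at most quadratically. So the integral of $\Phi_h$ against a coupling of $h$ is finite, and it depends only on the integral of $Q$ against that coupling. By (8) applied to $h$, the expectation $\mathbb E\Phi_h(s\xi+t\zeta)$ equals the integral of $\Phi_h$ against a contact coupling of $h$, which is zero.

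Since $\Phi_h$ is continuous and nonnegative, it vanishes on the support of $s\xi+t\zeta$. Fix $b\in\operatorname{supp}\pi$. Every point of $sb+H$ is then a contact point of $h$.

Take $x=sb+z/s$ in (7) and let $s\to0$. Then $sx\to z$ and $t\to1$. In the variable $u=sx_r+ty$, the exponential factor is at most $Ae^{A|u|}$ and converges to $e^{\langle z_r,u-z_r\rangle}$. By dominated convergence and the continuity of affine changes of variables in $L^1$, the conditional densities converge in $L^1$ to $f_r^z$. ∎

**Lemma 12.** *Suppose that $(N(0,K_r))_r$ is extremal, and put $K=\bigoplus_rK_r$. Then $KH=H$. The operator $L=K|_H$ is self-adjoint and positive definite for $\langle\cdot,\cdot\rangle_H$, and*

$$LP_r=P_rL=U_r^*K_rU_r,\qquad(L-\mathrm{Id})H\subset\ker Q.$$

*Proof.* Put $N=K^{-1}-\mathrm{Id}$. By Lemma 9 we may take $x=0$ in (7). Thus the centered Gaussian tuple with block diagonal covariance $(\mathrm{Id}+t^2N)^{-1}$ is extremal for $0<t<1$.

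Its tilt by $z\in H$ has mean $(\mathrm{Id}+t^2N)^{-1}z-z$. By Lemmas 11 and 9, this vector lies in $\ker Q$. Expanding in powers of $t^2$ gives

$$N^kH\subset\ker Q\qquad\text{for all }k\ge1.$$

Let $\Pi$ be the spectral projection of $K$ for an eigenvalue different from $1$. It is a polynomial in $N$ without constant term, so $\Pi H\subset\ker Q$.

The reflection $O=\mathrm{Id}-2\Pi$ is block diagonal and orthogonal. For $z\in H$, we have $Oz\in X$, $Q(Oz)=Q(z)$, and $|(Oz)_r|=|z_r|$ for every $r$. Hence $M(Oz)=0$. Since $M\ge0$, this gives $OH\subset\ker M$, and so $O\Sigma O\in\mathcal S$.

The definition of $H$ now gives $OH=H$. Then $O\Sigma O$ and $\Sigma$ have the same determinant on $H$, so they coincide by uniqueness of the maximizer.

Thus every such $\Pi$ preserves $H$ and commutes with $\Sigma$. The operator $K-\mathrm{Id}$ is a linear combination of these projections. Therefore $KH=H$, the operator $L$ is self-adjoint and positive definite on $H$, and $(L-\mathrm{Id})H\subset\ker Q$.

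Finally, $U_rL=K_rU_r$. Taking adjoints gives $LU_r^*=U_r^*K_r$. These two identities yield the formulas for $P_rL$ and $LP_r$. ∎

## 5. Proof of Theorem 2

### Step 1. Regular extremal tuples are model tuples

Let $f$ be regular and extremal. Its mean $a$ lies in $\ker Q$ by Lemma 9. Put

$$\Lambda_r(y)=\log\int e^{\langle y,u-a_r\rangle}f_r(u)\,du.$$

For $z\in H$, the density $f_r^z$ has covariance $\nabla^2\Lambda_r(z_r)$. Lemmas 11, 9 and 12 give a positive definite self-adjoint operator $L(z)$ on $H$ with

$$L(z)P_r=P_rL(z)=U_r^*\,\nabla^2\Lambda_r(z_r)\,U_r,\qquad(L(z)-\mathrm{Id})H\subset\ker Q.\tag{9}$$

Since $\sum_rP_r$ is invertible, $L(z)$ depends smoothly on $z$. By (9), it preserves each $F_\alpha$, and hence also $F_{\rm dep}$.

Fix $z$ and define

$$\tau(u,v,w)=\langle(\partial_uL)(z)\,v,w\rangle_H.$$

This form is symmetric in $v,w$. By (9),

$$\tau(u,P_rv,w)=D^3\Lambda_r(z_r)[u_r,v_r,w_r],$$

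which is symmetric in $u,w$. The ranges of the $P_r$ span $H$, so $\tau$ is symmetric in all three arguments.

Since $P_r$ commutes with $\partial_uL$, it can be moved from any argument of $\tau$ to any other. For any two of the projections, say $P$ and $P'$, we get

$$\tau(PP'u,v,w)=\tau(P'u,Pv,w)=\tau(u,Pv,P'w)=\tau(Pu,v,P'w)=\tau(P'Pu,v,w).\tag{10}$$

Let $V$ be the span of all vectors $(\partial_uL)(z)v$. By (9), $V$ lies in $\ker Q$ and is invariant under every $P_r$. By (10), each commutator $[P,P']$ has range in $V^\perp$. It therefore vanishes on $V$.

So the projections can be diagonalized simultaneously on $V$, which gives $V\subset\bigoplus_\alpha F_\alpha$. Since $\partial_uL$ is self-adjoint, it vanishes on $F_{\rm dep}$. Thus $L(z)|_{F_{\rm dep}}$ is a constant operator $L$. By (9), $L$ has the properties required of the covariance of $Z^{\rm dep}$.

The symmetry of $\tau$ and the Poincaré lemma give a smooth function $\Psi$ on $H$ with $\nabla^2\Psi(z)=L(z)$, $\Psi(0)=0$ and $\nabla\Psi(0)=0$. Its Hessian is block diagonal. Writing $z^{\rm dep}$ and $z^\alpha$ for the orthogonal components of $z$, we obtain

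$$\Psi(z)=\tfrac12\langle Lz^{\rm dep},z^{\rm dep}\rangle_H+\sum_\alpha\Psi(z^\alpha).\tag{11}$$

Moreover,

$$\Lambda_r=\Psi\circ U_r^*.\tag{12}$$

Indeed, the two sides have the same Hessian by (9), and both vanish together with their gradients at $0$.

For each $\alpha$, there is an $r$ with $\alpha_r=1$, because $\bigcap_r\ker P_r=\{0\}$. Let $\xi_r\sim f_r$. By (12), $\Psi|_{F_\alpha}$ is the logarithmic Laplace transform of the $F_\alpha$-component of $U_r^*(\xi_r-a_r)$. This component has a density on $F_\alpha$.

Choose independent vectors $Z^\alpha$ with these laws, and an independent $Z^{\rm dep}\sim N(0,L)$. By (11), their sum $Z$ has logarithmic Laplace transform $\Psi$. By (12) and uniqueness of Laplace transforms, $a_r+Z_r$ has density $f_r$ for every $r$.

### Step 2. Model tuples are closed under $L^1$-limits

Let $W_n=a_n+Z_n^{\rm dep}+\sum_\alpha Z_n^\alpha$ be model vectors whose marginal densities converge in $L^1$ to a tuple $f$. The sequence $(W_n)$ is tight.

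Choose a complement $X'$ of $\bigoplus_\alpha F_\alpha$ in $X$ that contains $F_{\rm dep}$. Since $F_\alpha\subset\ker Q$, we may absorb the $F_\alpha$-components of $a_n$ into the $Z_n^\alpha$, and so assume $a_n\in X'\cap\ker Q$. Then $a_n+Z_n^{\rm dep}$ and the $Z_n^\alpha$ are images of $W_n$ under fixed linear maps. Each of these sequences is tight.

Tight Gaussian laws have bounded means and covariances. Along a subsequence, therefore, $a_n\to a\in\ker Q$, the covariances converge to some $L\ge0$, and each $Z_n^\alpha$ converges in law to some $Z^\alpha$. The operator $L$ commutes with the $P_r$ and satisfies $(L-\mathrm{Id})F_{\rm dep}\subset\ker Q$. The corresponding independent sum $W$ has marginal densities $f_r$.

Each $Z^\alpha$ is a surjective affine image of some $W_r$, so it has a density. Similarly, $L$ is nondegenerate on each $P_rF_{\rm dep}$. Thus $P_r\ker L=\{0\}$ for all $r$, and $\ker L=\{0\}$. So $W$ is a model vector.

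Steps 1 and 2, together with Lemma 10, prove part 1.

### Step 3. Equality on $a+H$

Translation by $a\in\ker Q$ preserves $X$ and $Q$, so assume $a=0$. For $w\in H\cap\ker Q$ and $x\in X$,

$$\sum_rp_r\langle w_r,x_r\rangle=M(w,x)+Q(w,x)=0.\tag{13}$$

In particular, $T=\sum_rp_rP_r$ vanishes on $H\cap\ker Q$.

Extend $L$ by the identity on $\bigoplus_\alpha F_\alpha$. The operators $L^{-1}-\mathrm{Id}$ and $\log L$ have the same range as $L-\mathrm{Id}$. Hence

$$T(L^{-1}-\mathrm{Id})=0,\qquad T\log L=0,\qquad\sum_rp_r\alpha_r=0\ \text{ for every }\alpha.\tag{14}$$

Let $u_\alpha$ be the ratio of $\rho_\alpha$ to the standard Gaussian density on $F_\alpha$. The map $U_r$ restricts to an isometry from

$$P_rH=P_rF_{\rm dep}\oplus\bigoplus_{\alpha:\,\alpha_r=1}F_\alpha$$

onto $Y_r$. Thus, for a.e. $z\in H$, the model tuple satisfies

$$\frac{f_r(z_r)}{\gamma_r(z_r)}=\exp\Big(-\tfrac12\langle P_r(L^{-1}-\mathrm{Id})z,z\rangle_H-\tfrac12\operatorname{tr}(P_r\log L)\Big)\prod_{\alpha:\,\alpha_r=1}u_\alpha(z^\alpha).\tag{15}$$

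By (14), $\prod_I(f_i/\gamma_i)^{c_i}=\prod_J(f_j/\gamma_j)^{c_j}$ almost everywhere on $H$. The tuple $\gamma$ gives equality in (3) on $H$, so $f$ does too. This proves part 2.

Finally, all the model densities are simultaneously positive on a subset of $a+H$ of positive measure. For constants $\theta_r>0$, part 2 shows that $(\theta_rf_r)$ gives equality in (1) a.e. on $a+H$ exactly when $\prod_r\theta_r^{p_r}=C$. This is the condition for equality in (2). Together with part 1, it gives the last assertions of Theorem 2. ∎

## 6. Explicit cases

### Proof of Theorem 3

If $H=X$, part 1 is immediate from Theorem 2. If $X\to Y_r$ is injective, then $H=X$, because $H\to Y_r$ is onto.

For part 2, we may take $a=0$. Put $\psi_r=\log(f_r/\gamma_r)$ and $\Delta(x)=\sum_rp_r\psi_r(x_r)$, so that $\Phi_f=M/2-\Delta$. By Step 3, $\Delta$ vanishes on $H$.

For $z\in H$, formula (15) gives $\nabla\psi_r(z_r)=w_r$, where

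$$w=-(L^{-1}-\mathrm{Id})z+\sum_\alpha\nabla\log u_\alpha(z^\alpha)\in H\cap\ker Q.$$

By (13), the full differential of $\Delta$ on $X$ vanishes at every point of $H$. Formula (15) also bounds the Hessian of $\Delta$ by $A\varepsilon$ when $\varepsilon\le\frac12$. Therefore

$$|\Delta(x)|\le A\varepsilon\operatorname{dist}(x,H)^2.$$

Since $M\ge0$ and $\ker M=H$, this is at most $M(x)/2$ for small $\varepsilon$. So $f$ is extremal. If an independent subspace exists, we may choose its density $\rho_\alpha$ to be non-Gaussian. ∎

### Proof of Corollary 4

Add an index $0$ with $Y_0=\mathbb R^n$ and $c_0=1$. Put

$$I=\{r:b_r>0\},\qquad J=\{0\}\cup\{r:b_r<0\},\qquad c_r=|b_r|,$$

$$X=\{(x,B_1x,\dots,B_mx):x\in\mathbb R^n\},\qquad Q=-q.$$

Condition (1) says that $f_0$ dominates the integrand of $\mathcal J$ almost everywhere. So $C=1/\inf\mathcal J$, and minimizers correspond to extremizers.

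By Theorem 1, we can pass to standard position. The coordinate map $X\to Y_0$ is bijective. Hence $H=X$ and $U_0$ is an isometry. Identify $H$ with $Y_0$, and identify $Y_r$ with $E_r=U_r^*Y_r$. Then $B_r=P_r$, and the identity $M=0$ reads $q=\mathrm{Id}-\sum_rb_rP_r$. Now apply Theorem 3(1). ∎

### Barthe's inequality

We show how the theorem of [BKX], with the extension to general data from [A], follows. Let $D>0$ be the best constant in

$$\int_*\ \sup_{x_0=\sum c_iB_i^*x_i}\ \prod_{i=1}^kf_i(x_i)^{c_i}\,dx_0\ge D\prod_{i=1}^k\Big(\int f_i\Big)^{c_i},\tag{16}$$

where $\int_*$ is the inner integral. Take $I=\{1,\dots,k\}$, $J=\{0\}$, $c_0=1$, $Q=0$, and $X=\{x:x_0=\sum_ic_iB_i^*x_i\}$. The map $X\to Y_0$ is onto because $D>0$.

For an admissible tuple, set each $f_i$ to zero outside its Lebesgue set. By Lemma 5, the supremum in (16) is then at most $f_0$ almost everywhere. Conversely, replacing arbitrary $f_i$ by Borel minorants equal to them a.e. makes the supremum Lebesgue measurable and does not increase it. Hence $C=1/D$, and equality cases of (16) with positive integrals give extremizers.

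If one exists, pass to standard position. The form $M=\sum_ic_i|x_i|^2-|x_0|^2$ is positive definite on $\{x_0=0\}$. So $U_0$ is injective, and hence an isometry. Identify $H$ with $Y_0$, and $Y_i$ with $E_i=U_i^*Y_i$. By (13), $x_0=\sum_ic_ix_i$ on $X$ and $\sum_ic_iP_i=\mathrm{Id}$. Thus the datum is geometric.

Theorem 2 now gives the product form of [BKX], with arbitrary translations $a_i$. It remains to decide which model tuples satisfy (3). Take $a=0$. Both sides of (3) factor over $F_{\rm dep}$ and the $F_\alpha$.

The inequality for the Gaussian factor holds by (14) and $M(L^{-1/2}x)\ge0$, where $L^{-1/2}$ acts on each coordinate. The inequality for the factor $F_\alpha$ is

$$\prod_{i:\,\alpha_i=1}\rho_\alpha(y_i)^{c_i}\le\rho_\alpha\Big(\sum_{i:\,\alpha_i=1}c_iy_i\Big)\quad\text{a.e.},\qquad\text{where }\sum_{i:\,\alpha_i=1}c_i=1.\tag{17}$$

So the conditions (17) are sufficient. They are also necessary: by Lemma 5 we may restrict (3) to the subspace $H+\{x\in X:x_i\in F_\alpha\text{ for all }i\}$, on which the other factors give equality.

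If only one index $i$ occurs, (17) imposes no condition. Otherwise, by Lemma 5, it yields equality in the Prékopa–Leindler inequality. Dubuc's theorem [D] states that functions giving such equality are a.e. multiples of translates of one log-concave function. Thus (17) holds exactly when $\rho_\alpha$ has a log-concave version. These are the conditions of [BKX].

### An example with two functions on each side

Take $Y_r=\mathbb R$, $I=\{1,2\}$, $J=\{3,4\}$, $Q=0$, and

$$c=\big(\tfrac12,\tfrac12,\tfrac19,\tfrac89\big),\qquad X=\{(z+w,\ z-w,\ z+2w,\ z-w/4):z,w\in\mathbb R\}.$$

Here $M=w^2/2\ge0$, and the all-ones matrix belongs to $\mathcal S$. These are the hypotheses of the geometric forward–reverse inequality of [CL], which gives $C=1$. So the datum is in standard position. The space $H$ is the diagonal, and it is an independent subspace.

By Theorem 2, the extremal tuples are exactly $f_r=\rho(\cdot-a_r)$, where $a\in X$ and $\rho=e^{-\varphi}$ is a probability density satisfying

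$$\tfrac19\varphi(z+2w)+\tfrac89\varphi(z-w/4)\le\tfrac12\varphi(z+w)+\tfrac12\varphi(z-w)\quad\text{for a.e. }(z,w).$$

Taylor's formula shows that this holds whenever $1\le\varphi''\le2$. It fails for $\varphi(z)=|z|+\log2$ near $(z,w)=(1,-1)$. So this datum has an infinite-dimensional family of non-Gaussian extremizers, but, unlike in Barthe's inequality, log-concavity of the shared factor is not sufficient.
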